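\documentclass[10pt, leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\def\ep{\epsilon}
\def\dif{\partial}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cT{{\mathcal T}}
\def\cQ{{\mathcal Q}}
\def\cZ{{\mathcal Z}}
\def\cS{{\mathcal S}}
\def\sR{{\mathsf R}}
\def\lr#1{\langle{#1}\rangle}

\begin{document}

\title{Undecidability of strong hyperbolicity for systems\\ and of Levi conditions for triple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
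No algorithm decides whether a first order system with polynomial coefficients is strongly hyperbolic, or whether its Cauchy problem is $C^{\infty}$ or $L^2$ well-posed. This holds for uniformly diagonalizable systems with three independent variables, of fixed size and with a fixed characteristic determinant. In particular no semialgebraic condition plays for systems the role that effective hyperbolicity plays for scalar operators. We also determine the exact Levi condition for a family of third order scalar operators, and deduce that neither the well-posed nor the ill-posed ones can be enumerated.
\end{abstract}

\smallskip
{\footnotesize Keywords: Cauchy problem, strongly hyperbolic system, symmetrizer, triple characteristic, Levi condition, Hilbert's tenth problem.}

\smallskip
{\footnotesize Mathematics Subject Classification 2020: Primary 35L45, Secondary 35L30, 03D35}

\section{Introduction}

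We study the local Cauchy problem
\begin{equation}
\label{eq:CP}
\left\{\begin{array}{ll}
Pu=f&\text{in}\;\;\Omega,\\[4pt]
u=0&\text{in}\;\;\Omega\cap\{t<t_*\}
\end{array}\right.
\end{equation}
where $P$ is a scalar differential operator or a square first order system with $C^{\infty}$ coefficients near the origin of $\R^{1+n}$, and the planes $t=\text{const.}$ are noncharacteristic. We write $D=-i\dif$. The problem is called $C^{\infty}$ {\it well-posed} near the origin if there are a neighborhood $\Omega$ of the origin and $\delta>0$ such that \eqref{eq:CP} has exactly one solution $u\in C^{\infty}(\Omega)$ whenever $|t_*|<\delta$ and $f\in C_0^{\infty}(\Omega)$ vanishes for $t<t_*$ (cf.\ \cite{IP}, \cite{Ho1}). If this holds for every choice of smooth lower order terms, $P$ is {\it strongly hyperbolic}.

Strongly hyperbolic scalar operators are known: they are the hyperbolic operators all of whose critical points are effectively hyperbolic. Necessity is due to Ivrii and Petkov \cite{IP}. Sufficiency is Ivrii's conjecture, proved for double characteristics in \cite{Iwa}, \cite{N:eff}, and for triple characteristics on the initial plane of the one-sided problem in \cite{N:diag}, \cite{N:Ivrii} by means of diagonal symmetrizers. Effective hyperbolicity is a semialgebraic condition on the $2$-jet of the principal symbol. For polynomial coefficients it can therefore be tested in finitely many steps, by the Tarski--Seidenberg theorem. The same is true of the conditions of G\aa rding \cite{Ga} and of Kasahara and Yamaguti \cite{KY} for constant coefficients.

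Two general problems remain after Ivrii's conjecture. One is to characterize strongly hyperbolic {\it systems}. The other is to find the conditions on the lower order terms, the Levi conditions, which characterize well-posedness when a scalar operator is not effectively hyperbolic. We prove that neither problem has a solution of the above kind.

For the first problem it is enough to look at systems with three independent variables of the form
\begin{equation}
\label{eq:L}
L=D_t-A_1(t)D_x-xA_2(t)D_y,\qquad (t,x,y)\in\R^3
\end{equation}
where the matrices $A_j$ are affine functions of $t^2$. To any Diophantine equation we associate such a system, with uniformly diagonalizable symbol. If the equation has no integer solution, then $L$ satisfies an $L^2$ energy estimate and is strongly hyperbolic. If it has a solution, then $L+B$ is $C^{\infty}$ ill-posed for every $B$ (Theorem \ref{thm:main}). By the negative solution of Hilbert's tenth problem \cite{Mat}, strong hyperbolicity is undecidable. It is not even a subanalytic property of the coefficients (Corollary \ref{cor:main}).

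For the second problem it is enough to look at third order operators, with one fixed principal symbol, in which only a coefficient of first order varies. We find the necessary and sufficient Levi condition for this family. It compares that coefficient with the distance to a lattice (Theorem \ref{thm:third}), and it is undecidable too.

The idea of substituting commuting operators with integer spectrum into a polynomial is not new. It was used for power series solutions by Denef and Lipshitz \cite{DL} and with number operators by Kieu \cite{Ki}. Section \ref{sec:third} follows this line, at the price of many independent variables. An analogous result for ordinary differential equations is the recent undecidability of Lyapunov stability \cite{Ko}.

In \eqref{eq:L}, however, only one integer is available. Fourier transformation in $y$ and a dilation in $x$ turn $L$ into
\[
D_t-\sqrt{2|\eta|}\;{\mathbb A}^{\pm}(t),\qquad \pm\eta>0
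\]
where ${\mathbb A}^{\pm}$ is built from a single harmonic oscillator. Moreover, in the favorable case we need a symmetrizer which is bounded above and below on the whole spectrum. We proceed as follows. We arrange that the $K$-th Hermite level of one component is in resonance with the $3K$-th level of another, and that there are no other resonances. The problem then splits into real $2\times2$ matrices $M_K(t^2)$. The two resonant states interact only across the levels between them. So the off-diagonal entries of $M_K$ are extremely small, and to leading order they are given by products of $K$ matrices which we can prescribe. Such a product can sum over all integer points of a cube of side $K$. If the Diophantine equation has no solution, the two off-diagonal entries are comparable and $M_K$ has a uniform diagonal symmetrizer. If it has a solution, they have opposite signs for infinitely many $K$, and non-real eigenvalues appear at times tending to $0$.

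In Section \ref{sec:osc} we construct coupled oscillators with prescribed interactions and reduce them to blocks. In Section \ref{sec:code} the interactions are chosen according to a Diophantine equation and the blocks are computed. Section \ref{sec:sys} contains the theorem on systems, and the last section, which uses only Lemma \ref{lem:apriori} from the earlier ones, treats third order operators. Throughout, $\N=\{0,1,\ldots\}$, and $A\simeq B$ means that $A/B$ lies between two positive constants.

\section{Coupled harmonic oscillators}
\label{sec:osc}

Let $Z_0=(\dif_x+x)/\sqrt2$, $N=Z_0^*Z_0$ and $E=(Z_0^*)^2$. On the Hermite basis $e_k$, $k\in\N$, of $L^2(\R)$,
\[
Ne_k=ke_k,\qquad Ee_k=\sqrt{(k+1)(k+2)}\,e_{k+2}.
\]
We call $k$ the {\it level}. Let $\cH^{\kappa}$ be the space of vector valued functions with norm $\|(1+N)^{\kappa}\psi\|$, so that $\bigcap_\kappa\cH^{\kappa}$ is the Schwartz space $\cS$. We consider pairs of operators
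\begin{equation}
\label{eq:Apm}
\begin{split}
\cA^+&=C_0+C_1N+C_2E+C_3E^*,\\
\cA^-&=-C_0+C_1(N+1)+C_2E^*+C_3E
\end{split}
\end{equation}
with domain $\cH^1$, where the $C_j$ are square matrices. The two signs will correspond to the sign of $\eta$. We write $\cA$ when both are meant.

\subsection{Construction from links}

Suppose given a finite set of {\it nodes}, two of which are named $1$ and $2$, and finitely many {\it links}. A link consists of an ordered pair of nodes $i\to j$, a shift $\Theta\in\{I,E,E^*\}$ and a polynomial $f(z,k)$ of degree at most $g$. The coefficients of $f$ belong to $\Q[s,\mu]$ and are affine in $s$. The parameters range over
\[
s\in\C,\quad |s|<2,\qquad 0\leq\mu\leq1.
\]
Fix an integer $r\geq g+2$ and let $\ep>0$ be small. In this section constants are independent of $s$, $\mu$, $\ep$ and of the integer $K$ introduced below.

Put $u_l=z-(l+5)k$ for $0\leq l\leq r$. The polynomial of a link has a unique expansion
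\[
f=\sum_{\alpha+\beta\leq \deg f}f_{\alpha\beta}\,k^{\alpha}u_1\cdots u_{\beta}.
\]
We form a directed graph in which each vertex $v$ has a {\it slope} $c_v$ and each edge has an operator as its label. The nodes are vertices, with $c_1=3$, $c_2=1$ and slope $5$ for the other nodes. For each link and each term of its expansion we add a path
\[
i\to v_{\beta+1}\to v_{\beta+2}\to\cdots\to v_r\to j
\]
through new vertices, where $v_l$ has slope $l+5$. The first edge has the label $\Theta$. Of the next $r-\beta-1$ edges, $\alpha$ have the label $N$ and the others $I$. The last edge has the label $\ep f_{\alpha\beta}I$. Every edge other than a last edge increases the slope and ends at a new vertex.

To avoid unwanted multiple eigenvalues we split each vertex $v\neq1,2$ into $r$ components $(v,n)$, $1\leq n\leq r$. Choose $\theta_{v,n}\in\Q\cap[1/4,3/4]$, different for different pairs $(v,n)$, and define $\gamma_{v,n}\in\Q$ by the partial fraction expansion
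\[
R_v(u)=\frac1u\Big(1-\prod_{n=1}^r\frac{\theta_{v,n}}{\theta_{v,n}-u}\Big)=\sum_{n=1}^r\frac{\gamma_{v,n}}{u-\theta_{v,n}}.
\]
Thus $R_v$ has its poles away from $\Z$ and imitates $1/u$:
\begin{gather}
\label{eq:R1}
|R_v(u)|\leq \frac{C}{1+|u|}\;\;\text{if}\;\;{\rm dist}(u,\Z)\leq\frac18,\qquad uR_v(u)=1+O(|u|^{-r})\;\;(u\to\infty),\\
\label{eq:R2}
2/5\leq uR_v(u)\leq 8/5\;\;\text{if}\;\;u\in\R,\;|u|\geq2,\qquad R_v(0)<0.
\end{gather}
The vertices $1$, $2$ have one component each, with $\theta=0$ and $\gamma=1$. Writing $\psi_v=\sum_n\psi_{v,n}$ we define
\[
(\cA^+\psi)_{v,n}=(c_vN+\theta_{v,n})\psi_{v,n}+\gamma_{v,n}\sum_{w\to v}{\rm label}(w\to v)\,\psi_w.
\]
This determines the matrices $C_j$, and hence $\cA^-$. The entries of $C_1,C_2,C_3$ are rational. Those of $C_0$ lie in $\Q[\ep,s,\mu]$ and are affine in $s$.

Write $\cA=\cD+V+\ep W$, where $\ep W$ comes from the last edges and $V$ from the other edges. The diagonal part $\cD$ has the eigenvalues $c_vk+\theta_{v,n}$ for the sign $+$ and $c_v(k+1)-\theta_{v,n}$ for the sign $-$. They lie in $n_0^{-1}\Z$ for some integer $n_0$. All are simple, except for the double eigenvalues
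\[
3K,\qquad K\geq0\;\;\text{for the sign}\;+,\quad K\geq1\;\;\text{for the sign}\;-,
\]
each of which is at distance at least $1/4$ from the rest of the spectrum. Let $\iota=\iota_K:\C^2\to\cH^0$ be the natural isometry onto the eigenspace of $3K$. For the sign $+$ it maps the basis of $\C^2$ to $e_K$ at the node $1$ and $e_{3K}$ at the node $2$. For the sign $-$ the levels are $K-1$ and $3K-1$.

\subsection{Block diagonalization}

\begin{prop}
\label{pro:block}
For small $\ep$ there are operators $\cT$ and $\cM$, holomorphic in $s$ and with real matrix entries for real $s$, such that
\[
\cA=\cT(\cD+\cM)\cT^{-1},\qquad [\cD,\cM]=0,\qquad \|\cM\|\leq C\ep.
\]
The operators $\cT^{\pm1}$ are uniformly bounded on $\cH^{\kappa}$ for $|\kappa|\leq1$, and
\begin{equation}
\label{eq:norm}
\iota^*\cT\iota=I,\qquad \iota^*\cT^{-1}\iota=I+O(\ep).
\end{equation}
Off the spectrum, $(z-\cA)^{-1}:\cH^{\kappa}\to\cH^{\kappa+1}$ is holomorphic in $(z,s)$ for every $\kappa\in\N$.
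\end{prop}
\begin{proof}
Call a matrix banded if it only connects levels whose difference is bounded. A banded matrix with bounded entries is bounded on every $\cH^{\kappa}$.

We first remove $V$. Let $Y_0=I$ and solve $Y_j\cD-\cD Y_j=VY_{j-1}$ entry by entry, taking the entry $0$ where the right-hand side vanishes. Inductively, $VY_{j-1}$ is banded, its entries at level $k$ are $O(1+k)$, and they lead from a vertex to a new vertex of larger slope. The corresponding difference of eigenvalues of $\cD$ is a non-zero element of $n_0^{-1}\Z$, and its modulus is at least $c(1+k)$ because the slopes differ. So $Y_j$ is banded with bounded entries. As the slope increases at each step, $Y=\sum Y_j$ is a finite sum and $Y-I$ is nilpotent. Hence $Y^{\pm1}$ are banded with bounded entries, $\iota^*Y^{\pm1}=\iota^*$, and
\[
Y^{-1}\cA Y=\cD+\ep W_1,\qquad W_1=Y^{-1}WY.
\]
Since $W_1$ is bounded on every $\cH^{\kappa}$, a solution in $\cH^1$ of $(z-\cA)\psi\in\cH^{\kappa}$ belongs to $\cH^{\kappa+1}$. This gives the last assertion.

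To remove the non-resonant part of $W_1$ we use Friedrichs' method \cite{Fr}. For a bounded operator $X$ put $X(\vartheta)=e^{in_0\vartheta\cD}Xe^{-in_0\vartheta\cD}$ and
\[
\lr{X}=\frac1{2\pi}\int_0^{2\pi}X(\vartheta)\,d\vartheta,\qquad
\Gamma X=\frac{in_0}{2\pi}\int_0^{2\pi}(\vartheta-\pi)X(\vartheta)\,d\vartheta.
\]
The first operation keeps the entries of $X$ between equal eigenvalues of $\cD$. The second deletes them and divides the other entries by the difference of the eigenvalues. Both are bounded in the operator norm and preserve reality, and $[\cD,\Gamma X]=X-\lr{X}$. By the contraction principle the equation
\[
X=\ep\,\Gamma\big(U\lr{W_1U}-W_1U\big),\qquad U=I+X
\]
has a solution $X=O(\ep)$, holomorphic in $s$ and real for real $s$. Since $\lr{X}=0$, the argument of $\Gamma$ has average zero. With $\cM=\ep\lr{W_1U}$ we therefore have $[\cD,U]=U\cM-\ep W_1U$, that is, $(\cD+\ep W_1)U=U(\cD+\cM)$. Both $X$ and $[\cD,X]$ are $O(\ep)$ on $\cH^0$. Hence $X=O(\ep)$ on $\cH^{\pm1}$, and on the intermediate spaces by interpolation. Now take $\cT=YU$. The relations \eqref{eq:norm} follow from $\iota^*Y^{\pm1}=\iota^*$, $\lr X=0$ and $U^{-1}=I+O(\ep)$.
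\end{proof}

From now on $\ep$ is so small that $\|\cM\|\leq1/16$. For real $s$, $\cM$ is a real scalar on each simple eigenspace of $\cD$. Everything thus depends on the $2\times2$ matrices
\[
M_K(s)=\iota_K^*\cM\iota_K=(M_{ij}).
\]

\subsection{Behavior of links}

Let $|z-3K|\leq1/8$. For $v\neq1,2$ put $\sR_v=R_v(z-c_vN)$ for the sign $+$ and $\sR_v=-R_v(c_v(N+1)-z)$ for the sign $-$. For the sign $+$ we attach to a link the operator
\begin{equation}
\label{eq:link}
\varphi(z,N)\,\Theta,\qquad \varphi(z,N)=\ep\sum_{\alpha,\beta}f_{\alpha\beta}N^{\alpha}\,\sR_{v_{\beta+1}}\cdots\sR_{v_r}
\end{equation}
where each term uses the vertices of its own path. For the sign $-$ the labels $I,N,E,E^*$ along each path are replaced by $-I,N+1,E^*,E$. Let $\Lambda_{ji}$ be the sum of these operators over the links $i\to j$.

Suppose $(z-\cA)\psi=\iota w$ with $w\in\C^2$. At a vertex $v\neq1,2$, solving for $\psi_{v,n}$ and summing over $n$ shows that $\psi_v$ is $\sR_v$ applied to the sum of the incoming terms. Following the paths we get, with $i,j$ running over the nodes,
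\begin{equation}
\label{eq:nodes}
\begin{split}
\psi_j&=\sR_j\sum_i\Lambda_{ji}\psi_i,\qquad j\neq1,2,\\
(z-\cD)\psi_j&=\sum_i\Lambda_{ji}\psi_i+(\iota w)_j,\qquad j=1,2.
\end{split}
\end{equation}

\begin{lem}
\label{lem:link}
For $|z-3K|\leq1/8$ the operators $\sR_j$, $\Lambda_{ji}$ are holomorphic in $z$ and
\[
\|\sR_j\|\leq C,\qquad \|\Lambda_{ji}\|\leq C\delta_K,\qquad \delta_K=\ep\,(1+K)^{g+2-r}.
\]
Let $1\leq q\leq r$. For the sign $+$, large $K$, $|z-3K|\leq K^{-q}$ and $K\leq k\leq3K$,
\begin{equation}
\label{eq:linkas}
\varphi(z,k)=\ep\,\frac{f(3K,k)+O(K^{\deg f-q})}{(u_1\cdots u_r)(3K,k)}.
\end{equation}
\end{lem}
\begin{proof}
For two different slopes $c$, $c'$ we have $|3K-ck|+|3K-c'k|\simeq K+k$. By \eqref{eq:R1}, at level $k$ all the factors $\sR_{v_l}$ of a path are bounded and all but one are $O((1+K+k)^{-1})$. Including $\Theta$, the path contributes $O(\ep(1+K+k)^{\alpha+\beta+2-r})$. This proves the bound. In the range of \eqref{eq:linkas} we have $-u_l(3K,k)\simeq K$, and \eqref{eq:R1} gives $\sR_{v_l}=(1+O(K^{-q}))/u_l(3K,k)$. Insert this in \eqref{eq:link}.
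\end{proof}

\section{How to encode a Diophantine equation}
\label{sec:code}

Fix $F\in\Z[a,n_1,\ldots,n_d]$ of degree at most $l_0$, where $l_0\geq1$. We call a positive integer $a$ {\it soluble} if $F(a,n)=0$ for some $n\in\Z^d$, and {\it insoluble} otherwise.

\subsection{Products of polynomial matrices}

\begin{lem}
\label{lem:arith}
There exist integers $p,g\geq1$, a $p\times p$ matrix $G(\nu,K)$ and a scalar $\omega(\nu,K)\geq1$, both polynomial of degree at most $g$ with integer coefficients, a column ${\bf 1}\in\Z^p$ and rows $\ell_{\pm}\in\Z[\mu]^p$ with the following properties. For each $K\geq1$ the matrices $G_{\nu}=G(\nu,K)/\omega(\nu,K)$ commute and
\begin{equation}
\label{eq:prod}
\Big\|\prod_{\nu\in J}G_{\nu}\Big\|\leq CK^g,\qquad J\subset\{1,\ldots,K\}.
\end{equation}
For $\mu=1/a$ the numbers $\Phi_{\pm}(K)=\ell_{\pm}G_1\cdots G_K{\bf 1}$ satisfy
\[
\Phi_+\geq c_aK^{-g},\qquad |\Phi_-|\leq\Phi_+
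\]
with $c_a>0$. If $a$ is insoluble then $\Phi_-\geq\Phi_+/3$ for all $K$. If $a$ is soluble then $\Phi_-\leq-\Phi_+/3$ for infinitely many $K$.
\end{lem}
\begin{proof}
Put $l_1=2^{d+1}(4l_0+1)$ and
\begin{gather*}
{\tilde F}(\nu_1,\ldots,\nu_{d+1})=F(a,\nu_1-\nu_2^2,\ldots,\nu_d-\nu_{d+1}^2),\\
\omega_j(\nu,K)=\big(1+(\nu^{2^j}-K)^2\big)^{l_1},\qquad \omega=\omega_1\cdots\omega_{d+1}.
\end{gather*}
Consider the finite dimensional commutative algebra with generators $X_{j,n}$, $1\leq j\leq d+1$, $0\leq n\leq4l_0$, and relations $X_{j,n}X_{j,n'}=0$. In its basis of monomials let ${\bf 1}$ be the unit and let $G$ be the matrix of multiplication by $\prod_j(\omega_j+\sum_n\nu^nX_{j,n})$. Then $\prod_{\nu\in J}G_{\nu}$ is multiplication by
\[
\prod_{j=1}^{d+1}\Big(1+\sum_nX_{j,n}\sum_{\nu\in J}\frac{\nu^n}{\omega_j(\nu,K)}\Big)
\]
which proves \eqref{eq:prod} if $g$ is large. Let $\ell_{\pm}$ assign to $\prod_{j=1}^{d+1}X_{j,n_j}$ the coefficient of $\prod\nu_j^{n_j}$ in $a^{-2l_0}(2{\tilde F}^2\pm1)$, which is a polynomial in $\mu=1/a$, and let it vanish on the other monomials. Then
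\[
\Phi_{\pm}(K)=a^{-2l_0}\sum_{1\leq\nu_1,\ldots,\nu_{d+1}\leq K}\frac{2{\tilde F}(\nu_1,\ldots,\nu_{d+1})^2\pm1}{\prod_j\omega_j(\nu_j,K)}.
\]
The bounds on $\Phi_{\pm}$ follow. Moreover $\Phi_-/\Phi_+=(2\beta_K-1)/(2\beta_K+1)$, where $\beta_K$ is the mean of ${\tilde F}^2$ with the weights $1/\prod\omega_j$. If $a$ is insoluble then $\beta_K\geq1$.

Suppose $F(a,n)=0$. For a large integer $\lambda$ define
\[
{\bar\nu}_{d+1}=\lambda,\qquad {\bar\nu}_j={\bar\nu}_{j+1}^2+n_j\;\;(1\leq j\leq d),\qquad K={\bar\nu}_1^2.
\]
Then ${\tilde F}({\bar\nu})=0$ and $\lambda\leq{\bar\nu}_j\leq K\leq C\lambda^{2^{d+1}}$. Let $\rho_j=K^{2^{-j}}$. From $\rho_1={\bar\nu}_1$ and $\rho_{j+1}^2-{\bar\nu}_{j+1}^2=\rho_j-{\bar\nu}_j+n_j$ we get $|\rho_j-{\bar\nu}_j|\leq C/\lambda$ by induction. Hence
\[
1+|{\bar\nu}_j^{2^j}-K|\leq C\lambda^{-1}\rho_j^{2^j-1},\qquad |\nu^{2^j}-K|\geq\rho_j^{2^j-1}/2
\]
for every positive integer $\nu\neq{\bar\nu}_j$. Thus $\omega_j({\bar\nu}_j,K)\leq C\lambda^{-2l_1}\omega_j(\nu,K)$, and the points other than ${\bar\nu}$ carry a fraction $O(K\lambda^{-2l_1})$ of the total weight. Since ${\tilde F}^2\leq CK^{4l_0}$ on the cube, $\beta_K\leq CK^{4l_0+1}\lambda^{-2l_1}$, which tends to $0$ as $\lambda\to\infty$.
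\end{proof}

\subsection{Choice of links}

Besides $1$ and $2$ we take two groups of $p$ nodes, denoted by $3$ and $4$. The links are listed below, where a matrix stands for one link for each entry.
\[
\begin{array}{c|c|c}
\text{link}&\Theta&f(z,k)\\ \hline
1\to1&I&sk-1\\
1\to3,\quad 2\to4&I&{\bf 1}\\
3\to3&E&G\big((k-z/3)/2,\;z/3\big)\\
4\to4&E^*&G\big((k-z/3)/2+1,\;z/3\big)\\
3\to2&I&\ell_+\\
4\to1&I&\ell_-
\end{array}
\]
So the group $3$ carries a wave from $1$ to $2$ while raising its level, and the group $4$ carries it back. The link $1\to1$ tunes the resonance. We apply Section \ref{sec:osc} with
\begin{equation}
\label{eq:qr}
q=4g+2,\qquad r\geq5g+9,\qquad r\;\;\text{odd}.
\end{equation}
For small $\ep$ and $|z-3K|\leq1/8$ define an operator $T=(T_{ij})$ on the components $1,2$ by $T_{11}=\Lambda_{11}$, $T_{22}=0$ and
\[
T_{21}=\Lambda_{23}\sum_{j\geq0}(\sR_3\Lambda_{33})^j\sR_3\Lambda_{31},\qquad
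T_{12}=\Lambda_{14}\sum_{j\geq0}(\sR_4\Lambda_{44})^j\sR_4\Lambda_{42}.
\]
On these two components let $\sR'$ be $0$ on the range of $\iota$ and $(z-\cD)^{-1}$ on its orthogonal complement. Put
\begin{equation}
\label{eq:sigma}
\sigma(z)=\sum_{j\geq0}\iota^*T(\sR'T)^j\iota=\sum_{j\geq0}\sigma^{(j)}(z-3K)^j.
\end{equation}
By Lemma \ref{lem:link} the series converge, $T_{11}=O(\delta_K)$, $T_{12}$ and $T_{21}$ are $O(\delta_K^2)$, and $\|\sigma^{(j)}\|\leq C8^j\delta_K$.

\begin{lem}
\label{lem:MK}
For small $\ep$ and both signs,
\begin{gather}
\label{eq:fix}
M_K=\sum_{j\geq0}\sigma^{(j)}M_K^j,\\
\label{eq:MK}
M_K=\ep\begin{bmatrix}\phi_K\mp sK{\tilde\phi}_K&0\\0&0\end{bmatrix}+O\big(\ep^2(1+K)^{-r-1}\big)
\end{gather}
uniformly in $K,s,\mu,\ep$, where the upper sign refers to $\cA^+$. The numbers $\phi_K\simeq{\tilde\phi}_K\simeq(1+K)^{-r}$ do not depend on $s,\mu,\ep$, and $\phi_K/{\tilde\phi}_K\to1$ as $K\to\infty$.
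\end{lem}
\begin{proof}
Let $\zeta=z-3K$, $|\zeta|=1/8$ and $\psi=(z-\cA)^{-1}\iota w$. Eliminating the groups $3$ and $4$ from \eqref{eq:nodes} we find $(z-\cD-T)\psi'=\iota w$ for $\psi'=(\psi_1,\psi_2)$. Hence $\psi'=\iota\iota^*\psi+\sR'T\psi'$, and consequently
\[
(\zeta-\sigma(z))\,\iota^*(z-\cA)^{-1}\iota=I.
\]
By Proposition \ref{pro:block}, $\iota^*(z-\cA)^{-1}\iota$ differs from $(\zeta-M_K)^{-1}\iota^*\cT^{-1}\iota$ by a function holomorphic in $|\zeta|\leq1/8$, and $\iota^*\cT^{-1}\iota$ is invertible. So the integral of $(\zeta-\sigma)(\zeta-M_K)^{-1}$ over $|\zeta|=1/8$ vanishes. This is \eqref{eq:fix}.

As $\|M_K\|\leq1/16$, \eqref{eq:fix} gives first $M_K=O(\delta_K)$ and then $M_K=\sigma^{(0)}+O(\delta_K^2)$. Up to $O(\delta_K^2)$ only $\Lambda_{11}$ contributes to $\sigma^{(0)}$. It consists of two paths, one for $-1$ and one for $sk$, with $r$ new vertices each. At $z=3K$ and at the resonant level, $-\sR_v\simeq(1+K)^{-1}$ for these vertices by \eqref{eq:R2}. Let $\phi_K$, ${\tilde\phi}_K$ be the products of the numbers $-\sR_v$ along the two paths. Their ratio tends to $1$ by \eqref{eq:R1}. Since $r$ is odd, the contribution for the sign $+$ is $\ep(\phi_K-sK{\tilde\phi}_K)$. For the sign $-$ the two paths have $r+1$ and $r$ labels that change sign, and $N+1=K$, so we get $\ep(\phi_K+sK{\tilde\phi}_K)$.
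\end{proof}

We now fix a rational $\ep>0$, independent of $a$, so small that all the above holds and that each entry of the remainder in \eqref{eq:MK} has modulus at most
\begin{equation}
\label{eq:rem}
\frac{\ep\,\phi_K}{20(1+K)}.
\end{equation}
From now on $\mu=1/a$, and constants may depend on $\ep$ and $a$.

\subsection{Estimate of the off-diagonal entries}

\begin{lem}
\label{lem:off}
Consider the sign $+$. There are numbers $\kappa_K\simeq1$ such that, for large $K$ and uniformly in $|s|<2$, we have $M_{21}\neq0$ and
\[
\frac{M_{12}}{M_{21}}=\kappa_K\frac{\Phi_-(K)}{\Phi_+(K)}+O(K^{-1}).
\]
\end{lem}
\begin{proof}
All operators preserve the parity of the level, so we keep only the levels $k\equiv K$ mod $2$. Let $|z-3K|\leq K^{-q}$. Put $k_{\nu}=K+2\nu$ and $\Pi(k)=(u_0\cdots u_r)(3K,k)$. Since $r$ is odd, $\Pi(k)\simeq K^{r+1}$ for $K\leq k\leq3K$. For $1\leq\nu\leq K$ set
\[
\lambda_{\nu}=\ep\sqrt{k_{\nu}(k_{\nu}-1)}\;\frac{\omega(\nu,K)}{\Pi(k_{\nu})},\qquad h(k)=\prod_{1\leq\nu\leq K,\;k_{\nu}\leq k}\lambda_{\nu}.
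\]
Then $0<\lambda_{\nu}\leq1$ for large $K$. The weight $h$ equals $1$ for $k\leq K$ and is constant for $k\geq3K$.

{\it The main term.} By \eqref{eq:linkas} and \eqref{eq:R1}, the matrix of $\sR_3\Lambda_{33}$ from level $k_{\nu-1}$ to level $k_{\nu}$, and that of $\sR_4\Lambda_{44}$ from $k_{\nu}$ to $k_{\nu-1}$, are
\begin{equation}
\label{eq:steps}
\lambda_{\nu}\big(G_{\nu}+O(K^{g-q})\big),\qquad \lambda_{\nu}\frac{\Pi(k_{\nu})}{\Pi(k_{\nu-1})}\big(G_{\nu}+O(K^{g-q})\big)
\end{equation}
respectively. Expand a product of consecutive factors $G_{\nu}+O(K^{g-q})$. By \eqref{eq:prod} it differs from the product of the $G_{\nu}$ by at most
\begin{equation}
\label{eq:pert}
\sum_{j\geq1}K^j(CK^{g-q})^j(CK^g)^{j+1}=O(K^{3g+1-q})=O(K^{-g-1}).
\end{equation}
The links into and out of the groups $3$, $4$ have degree $0$. Using \eqref{eq:linkas} for them we obtain
\begin{equation}
\label{eq:main}
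\begin{split}
(\iota^*T\iota)_{21}&=-\kappa_+\big(\Phi_++O(K^{-g-1})\big),\qquad \kappa_+=\frac{12K\ep^2h(3K)}{\Pi(K)\Pi(3K)},\\
(\iota^*T\iota)_{12}&=-\kappa_-\big(\Phi_-+O(K^{-g-1})\big),\qquad \kappa_-=\frac{2K\ep^2h(3K)}{\Pi(K)^2}.
\end{split}
\end{equation}
Note that $\kappa_{\pm}\simeq h(3K)K^{-2r-1}$.

{\it The other terms of $\sigma$.} Since $h(3K)$ is smaller than every power of $K$, these have to be estimated with the weight $h=h(N)$. The operator $h^{\mp1}\sR_3\Lambda_{33}h^{\pm1}$ is a shift by two levels. Its steps outside $[K,3K]$ are not affected by $h$ and have norm at most $1/2$. Its steps inside are those of \eqref{eq:steps} with $\lambda_{\nu}$ replaced by $1$ or by $\lambda_{\nu}^2$. By \eqref{eq:prod} and \eqref{eq:pert} its $j$-th power has norm at most $CK^g\min(1,2^{K-j})$. The same holds for $\sR_4\Lambda_{44}$, because the quotients of $\Pi$ telescope. Therefore
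\[
\|h^{\mp1}T_{21}h^{\pm1}\|+\|h^{\mp1}T_{12}h^{\pm1}\|\leq CK^{g+1}\delta_K^2\leq C\delta_K.
\]
The operators $T_{11}$ and $\sR'$ commute with $h$. Every product occurring in an off-diagonal block of $T(\sR'T)^j$ contains $T_{12}$ or $T_{21}$. For any operator $X$,
\[
|(Xe_K,e_{3K})|\leq h(3K)\|h^{-1}Xh\|,\qquad |(Xe_{3K},e_K)|\leq h(3K)\|hXh^{-1}\|.
\]
So the terms $\iota^*T(\sR'T)^j\iota$ with $j\geq1$ contribute to $\sigma_{21}$ and $\sigma_{12}$ at most
\[
Ch(3K)K^{g+1}\delta_K^3\leq C\kappa_{\pm}K^{4g+8-r}\leq C\kappa_{\pm}K^{-g-1}
\]
by \eqref{eq:qr}. Thus \eqref{eq:main} holds for $\sigma_{21}(z)$ and $\sigma_{12}(z)$ as well.

{\it Passage to $M_K$.} Cauchy's inequality on $|z-3K|\leq K^{-q}$ gives $|\sigma^{(j)}_{21}|\leq C\kappa_+K^{qj-g-1}$ for $j\geq1$. By \eqref{eq:fix},
\[
M_{21}=\sigma^{(0)}_{21}+\sum_{j\geq1}\sigma^{(j)}_{21}(M_K^j)_{11}+\sum_{j\geq1}\sigma^{(j)}_{22}(M_K^j)_{21}.
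\]
The first sum is $O(\kappa_+K^{-g-1})$, since $\|M_K\|\leq C\delta_K\leq K^{-q}/2$. The second is $O(\delta_K)M_{21}$, since $|(M_K^j)_{21}|\leq j|M_{21}|\,\|M_K\|^{j-1}$. The entry $M_{12}$ is treated in the same way. Recalling $\Phi_+\geq c_aK^{-g}$ and $|\Phi_-|\leq\Phi_+$ we conclude that
\[
M_{21}=-\kappa_+\Phi_+\big(1+O(K^{-1})\big),\qquad M_{12}=-\kappa_-\big(\Phi_-+O(K^{-1}\Phi_+)\big).
\]
The lemma follows with $\kappa_K=\kappa_-/\kappa_+$.
\end{proof}

\subsection{Key proposition}

\begin{prop}
\label{pro:key}
{\rm (1)} Assume that the sign is $-$, or that $a$ is insoluble. Then there are ${\bar s}>0$, $C>0$ and real symmetric matrices $S_K(s)$, smooth on $[0,{\bar s}]$, such that for all $K$
\[
C^{-1}\leq S_K\leq C,\qquad \|\dif_sS_K\|\leq C,\qquad S_KM_K\;\;\text{is symmetric}.
\]
{\rm (2)} If $a$ is soluble, there are arbitrarily small $s>0$ for which $\cA^+$ has an isolated non-real eigenvalue of algebraic multiplicity one.
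\end{prop}
\begin{proof}
For the sign $-$ and $0\leq s\leq1$ take
\begin{equation}
\label{eq:SK}
S_K=\begin{bmatrix}1&\rho\\ \rho&1\end{bmatrix},\qquad \rho=\frac{M_{12}-M_{21}}{M_{11}-M_{22}}.
\end{equation}
Then $S_KM_K$ is symmetric. By \eqref{eq:MK} and \eqref{eq:rem}, $M_{11}-M_{22}\geq9\ep\phi_K/10$ and $|\rho|\leq1/(9(1+K))$. By Cauchy's inequality the $s$-derivatives of the numerator and the denominator of $\rho$ are $O(\phi_K)$ and $O((1+K)\phi_K)$. So $\dif_s\rho$ is bounded.

Let the sign be $+$ and $a$ insoluble. For large $K$ take the diagonal symmetrizer
\[
S_K={\rm diag}\,(1,\,M_{12}/M_{21}).
\]
By Lemmas \ref{lem:arith} and \ref{lem:off} the quotient is holomorphic and uniformly bounded in $|s|<2$, and it is $\simeq1$ for real $s$. Its derivative is then bounded on $[0,1]$. For the finitely many remaining $K$ use \eqref{eq:SK}. Since $|\rho|\leq1/9$ and $M_{11}>M_{22}$ at $s=0$, this works on a small interval $[0,{\bar s}]$.

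Let $a$ be soluble. By the same two lemmas there are infinitely many $K$ such that $M_{12}M_{21}<0$ for $0\leq s\leq1$. By \eqref{eq:MK} and \eqref{eq:rem}, for large $K$ the difference $M_{11}-M_{22}$ is positive at $s=0$ and negative at $s=2/K$. Where it vanishes, $\cA^+$ has the eigenvalues $3K+M_{11}\pm i\sqrt{-M_{12}M_{21}}$. They lie within $1/16$ of $3K$, while the spectra of all other blocks stay at distance at least $3/16$ from $3K$.
\end{proof}

\section{Strongly hyperbolic systems with three independent variables}
\label{sec:sys}

A first order system with constant coefficients is strongly hyperbolic if and only if its symbol is uniformly diagonalizable with real eigenvalues \cite{KY}. For variable coefficients this condition is necessary for $L^2$ estimates \cite{IP}, and the existence of a Lipschitz symmetrizer is sufficient \cite{Me}. Complete characterizations of strong hyperbolicity are known for constant multiplicities \cite{Ka} and for $2\times2$ systems with two independent variables and analytic coefficients \cite{N:22}. Uniform diagonalizability alone does not give well-posedness, as Strang \cite{St} showed.

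The closest predecessor of our construction is M\'etivier's $3\times3$ example \cite{Me}. It has the form \eqref{eq:L} with constant $A_j$, and is uniformly diagonalizable but ill-posed. Nishitani \cite{N:trans} gave sufficient conditions for strong hyperbolicity in terms of the position of the propagation cone relative to the manifold of multiple characteristics. In the family below the characteristic variety is fixed, and well-posedness is decided by arithmetic.

\begin{theorem}
\label{thm:main}
Let $F\in\Z[a,n_1,\ldots,n_d]$. There exist $m=3m_0$ and $m\times m$ matrices $A_1(t,\mu)$, $A_2(t,\mu)$, with entries in $\Q(i)[t,\mu]$ and affine in $t^2$, such that
\[
L_{\mu}=D_t-A_1(t,\mu)D_x-xA_2(t,\mu)D_y
\]
has the following properties, where $a$ denotes a positive integer.
\begin{itemize}
\item[\rm(1)] For $|t|\leq1$, $0\leq\mu\leq1$ the matrix $A_1\xi+xA_2\eta$ is uniformly diagonalizable. The characteristic determinant is
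\[
\tau^{m_0}\prod_{j=1}^{m_0}\big(\tau^2-c_j(\xi^2+x^2\eta^2)\big)
\]
with positive integers $c_j$ independent of $t$ and $\mu$.
\item[\rm(2)] If $F(a,n)=0$ has no solution $n\in\Z^d$, then $L=L_{1/a}$ is strongly hyperbolic near the origin. Moreover there are $T_0,C>0$ such that
\begin{equation}
\label{eq:L2}
\|U(t)\|_{L^2}\leq C\|U(t')\|_{L^2}+C\,\Big|\int_{t'}^t\|LU(t'')\|_{L^2}\,dt''\Big|
\end{equation}
for $|t|,|t'|\leq T_0$ and $U\in C^1([-T_0,T_0];\cS(\R^2))$.
\item[\rm(3)] If $F(a,n)=0$ has a solution $n\in\Z^d$, then there is no smooth matrix $B(t,x,y)$ for which the Cauchy problem for $L_{1/a}+B$ is $C^{\infty}$ well-posed near the origin. Also \eqref{eq:L2} fails for $t'<t$ on test functions supported in any neighborhood of the origin.
\end{itemize}
\end{theorem}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat} in the following form: every recursively enumerable subset of $\Z^k$ is the projection of the set of integer zeros of a polynomial with integer coefficients.

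\begin{cor}
\label{cor:main}
There is $m$ such that, for $m\times m$ systems \eqref{eq:L} with $A_j$ affine in $t^2$, the following holds for each of the properties: strong hyperbolicity; $C^{\infty}$ well-posedness; $C^{\infty}$ well-posedness for some lower order term; the estimate \eqref{eq:L2}.
\begin{itemize}
\item[\rm(1)] No algorithm decides the property for systems with coefficients in $\Q(i)$.
\item[\rm(2)] In the finite dimensional space of all these systems, those having the property do not form a semialgebraic, or even a subanalytic, set.
\end{itemize}
\end{cor}
\begin{proof}
Choose $F$ such that the set of soluble $a$ is not recursive. The system $L_{1/a}$ is obtained by substituting $1/a$ in fixed polynomials, and it has the property exactly when $a$ is insoluble. This proves (1). If (2) were false, the $\mu\in[0,1]$ for which $L_{\mu}$ has the property would form a finite union of points and intervals. The set of soluble $a$ would then be finite or cofinite.
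\end{proof}

\begin{remark}
\rm The Riemann hypothesis is equivalent to the insolubility of one Diophantine equation \cite{DMR}. It is therefore equivalent to the strong hyperbolicity of one system \eqref{eq:L}. The size $m$ produced by the proof is very large, and we do not know how small it can be.
\end{remark}

\subsection{Definition of the system}

Take the $m_0\times m_0$ matrices $C_j$ of \eqref{eq:Apm} determined in Section \ref{sec:code}, with $s=t^2$, and put ${\tilde C}_0=C_0+1/2$. With $Z=\dif_x+xD_y$ and $Z^*=-\dif_x+xD_y$ define
\begin{gather*}
\cZ u={^t}(Zu,Z^*u),\qquad \cQ=\big((C_1-{\tilde C}_0)Z^*+C_3Z,\;\;{\tilde C}_0Z+C_2Z^*\big),\\
L_{\mu}=D_t-{\mathbb A},\qquad {\mathbb A}=\begin{bmatrix}0&\cQ\\ \cZ&0\end{bmatrix}.
\end{gather*}
This acts on $U=(u,w)\in\C^{m_0}\times\C^{2m_0}$ and has the form stated in the theorem. We have
\begin{equation}
\label{eq:QZ}
\cQ\cZ={\tilde C}_0[Z,Z^*]+C_1Z^*Z+C_2(Z^*)^2+C_3Z^2.
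\end{equation}
Take the Fourier transform in $y$ and use $\sqrt{|\eta|}\,x$ as the new variable. Then $L_{\mu}$ becomes
\begin{equation}
\label{eq:Leta}
D_t-\sqrt{2|\eta|}\;{\mathbb A}^{\pm}(t),\qquad \pm\eta>0
\end{equation}
where ${\mathbb A}^{\pm}$, $\cQ^{\pm}$, $\cZ^{\pm}$ are obtained on replacing $(Z,Z^*)$ by $(Z_0,Z_0^*)$ for the sign $+$ and by $(-Z_0^*,-Z_0)$ for the sign $-$. Since $[Z_0,Z_0^*]=1$, \eqref{eq:QZ} gives
\begin{equation}
\label{eq:QZpm}
\cQ^{\pm}\cZ^{\pm}=\cA^{\pm}\pm1/2.
\end{equation}

\subsection{Energy estimates}

\begin{lem}
\label{lem:energy}
If $a$ is insoluble, \eqref{eq:L2} holds for $L=L_{1/a}$ and for its adjoint.
\end{lem}
\begin{proof}
By Plancherel's theorem it suffices to treat \eqref{eq:Leta}, uniformly in $\eta$. We omit the superscript $\pm$. Let $T_0^2={\bar s}$. Let $S$ be equal to $S_K(t^2)$ on the double eigenspaces of $\cD$ and to $1$ on the simple ones. Put
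\[
\cT_1=\cT S^{-1/2},\qquad H=S^{1/2}(\cD+\cM\pm1/2)S^{-1/2}.
\]
Then $\cQ\cZ=\cT_1H\cT_1^{-1}$. By Proposition \ref{pro:key}, $H$ is self-adjoint, and $H-\cD$ is bounded, block diagonal and Lipschitz in $t$. Since $\cD\pm1/2\geq1/2$ we have $H\geq1/4$. Thus $H^{-1/2}:\cH^{\kappa}\to\cH^{\kappa+1/2}$ is bounded and Lipschitz in $t$. So are $\cT_1^{\pm1}$ on $\cH^{\kappa}$, $|\kappa|\leq1$, and $\cQ,\cZ:\cH^{\kappa}\to\cH^{\kappa-1/2}$. Define $J(t)(u,w)=(V_1,V_2,V_3)$ by
\[
V_1=\cT_1^{-1}u,\qquad V_2=H^{-1/2}\cT_1^{-1}\cQ w,\qquad V_3=w-\cZ\cT_1H^{-1/2}V_2.
\]
Then $J$ is bounded on $\cH^0$, is Lipschitz in $t$, and has a bounded left inverse. Hence $\|JU\|\simeq\|U\|$. A direct computation gives
\[
J{\mathbb A}U=(H^{1/2}V_2,\;H^{1/2}V_1,\;0),\qquad U\in\cS
\]
so $(J{\mathbb A}U,JU)$ is real. The term containing $\eta$ therefore drops out of the derivative of the energy, and for almost all $t$
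\[
\Big|\frac{d}{dt}\|JU\|^2\Big|\leq C\|U\|^2+C\|U\|\,\|LU\|.
\]
Gronwall's lemma gives the estimate for $L$.

For the adjoint, prescribe as $U(t)$ a finite combination of Hermite functions. The operator ${\mathbb A}$ changes the level by one and is $O(\sqrt{1+k})$ at level $k$. So the $j$-th term of the Picard series is $O(C^j/\sqrt{j!})$ in each $\cH^{\kappa}$, and we get an $\cS$-valued solution of $LU=0$. It is bounded by $C\|U(t)\|$ on $[-T_0,T_0]$. For any $\cS$-valued $U'$ the derivative of $(U',U)$ is bounded by $\|L^*U'\|\,\|U\|$. Integrating, and taking the supremum over $U(t)$ of norm one, we get the estimate for $L^*$.
\end{proof}

\begin{lem}
\label{lem:wp}
If a system \eqref{eq:L} and its adjoint satisfy \eqref{eq:L2}, it is strongly hyperbolic near the origin.
\end{lem}
\begin{proof}
We may assume $B\in C_0^{\infty}(\R^3)$. Let $\psi=t+x^2+y^2$ and $\Omega=\{t>-\delta,\;\psi<\delta\}$. On $\Omega$, conjugation by $e^{\gamma(x^2+y^2)}$ changes $L$ by a matrix of size $O(\gamma\sqrt{\delta})$. If $\delta$ is small and $\gamma$ is large, \eqref{eq:L2} and Gronwall's lemma give
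\[
\|e^{-\gamma\psi}U(t)\|\leq C\int_{-\delta}^t\|e^{-\gamma\psi}(L+B)U(t')\|\,dt',\qquad U\in C_0^1(\Omega).
\]
Let $U\in C^1(\Omega)$ satisfy $(L+B)U=0$ and vanish for $t<t_*$, where $t_*>-\delta$. Apply the estimate to $\chi(\psi)U$, where $\chi=1$ on $(-\infty,\delta']$, $\delta'<\delta$, and $\chi=0$ near $[\delta,\infty)$. Letting $\gamma\to\infty$ we get $U=0$ for $\psi<\delta'$. Thus $C^1$ solutions of \eqref{eq:CP} are unique.

The commutator of $xD_y$ with $(1+D_x^2+D_y^2)^{\kappa/2}$ is a Fourier multiplier of order $\kappa$. Hence $L+B$ and its adjoint satisfy \eqref{eq:L2} in every Sobolev norm $H^{\kappa}(\R^2)$, $\kappa\in\R$. By the Hahn--Banach theorem, the backward estimate for the adjoint in $H^{-\kappa}$ yields a solution $U\in L^{\infty}((-T_0,T_0);H^{\kappa})$ of $(L+B)U=f$ vanishing for $t<t_*$. For large $\kappa$ it is $C^1$ by the equation, so in $\Omega$ it does not depend on $\kappa$. Using the equation again we see that $U\in C^{\infty}(\Omega)$.
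\end{proof}

\subsection{Asymptotic solutions}

We recall the usual consequence of well-posedness (cf.\ \cite{IP}).

\begin{lem}
\label{lem:apriori}
If \eqref{eq:CP} is $C^{\infty}$ well-posed near the origin, there are a closed cube $\Omega_0$ centered at the origin and $C$, $l$ such that, for $f\in C_0^{\infty}$ supported in $\Omega_0\cap\{t\geq0\}$ and small $t_1>0$, the solution satisfies
\begin{equation}
\label{eq:apriori}
\sup_{\Omega_0\cap\{t\leq t_1\}}|u|\leq C\|f\|_{C^l(t\leq t_1)}.
\end{equation}
\end{lem}
\begin{proof}
The closed graph theorem gives $\sup_{\Omega_0}|u|\leq C\|f\|_{C^l}$ for $f$ supported in the part $t\geq0$ of a slightly larger cube. By existence and uniqueness, $u$ in $t\leq t_1$ depends only on $f$ in $t\leq t_1$. Replace $f$ in $t>t_1$ by a Seeley extension of $f|_{t\leq t_1}$.
\end{proof}

\begin{lem}
\label{lem:ill}
If $a$ is soluble, assertion {\rm (3)} of Theorem \ref{thm:main} holds.
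\end{lem}
\begin{proof}
Write ${\mathsf A}(t)=A_1D_X+XA_2=\sqrt2\,{\mathbb A}^+(t)$. In this proof $\cQ$ and $\cZ$ denote its two blocks, so that $\cQ\cZ=2\cA^++1$. By Proposition \ref{pro:key} there are arbitrarily small $t_0>0$ such that, for $t$ near $t_0$, $\cQ\cZ$ has a simple non-real eigenvalue $\tau(t)^2$. Choose the smooth square root with ${\mathsf{Im}}\,\tau<0$. The spectral projection and the reduced resolvent are contour integrals of the resolvent. By Proposition \ref{pro:block} they act on $\cS$ and are smooth in $t$. Write the projection as $\pi_t(\cdot)u_0(t)$ with $\pi_t(u_0)=1$.

The equation $(\tau-{\mathsf A})(u,w)=(f_1,f_2)$ is equivalent to
\[
(\tau^2-\cQ\cZ)u=\tau f_1+\cQ f_2,\qquad \tau w=f_2+\cZ u.
\]
So the kernel of $\tau-{\mathsf A}$ is spanned by $\phi=(\tau u_0,\cZ u_0)$. The equation is solvable in $\cS$, smoothly in the parameters, when $\ell_t(f_1,f_2)=\pi_t(\tau f_1+\cQ f_2)$ vanishes. Note that $\ell_t(\phi)=2\tau^2\neq0$.

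We look for
\[
U_{\lambda}=\exp\Big(i\lambda^2y+i\lambda\int_{t_0}^t\tau(t')\,dt'\Big)\sum_{j=0}^n\lambda^{-j}V_j(t,\lambda x,y).
\]
With $X=\lambda x$, the operator $L+B$ acts on the amplitude as
\[
\lambda(\tau-{\mathsf A})+D_t+B(t,X/\lambda,y)-\lambda^{-1}XA_2D_y.
\]
Taylor expansion of $B$ in $x$ leads to $(\tau-{\mathsf A})V_0=0$ and
\[
(\tau-{\mathsf A})V_{j+1}=-\big(D_t+B(t,0,y)\big)V_j+F_j
\]
where $F_0=0$ and $F_j$ is obtained from $V_0,\ldots,V_{j-1}$ by applying $D_y$ and multiplying by polynomials in $X$ with smooth coefficients. Each $V_j$ is determined up to a term $\alpha_j(t,y)\phi$. Since $\ell_t(\phi)\neq0$, the solvability condition for $V_{j+1}$ is a linear ordinary differential equation in $t$ for $\alpha_j$. Take for $\alpha_0(t_0,y)$ a non-zero function with small support near $0$, and $\alpha_j(t_0,y)=0$ for $j\geq1$. We obtain smooth $\cS$-valued $V_j$, supported in the same small set of $y$, on an interval containing $[t_0,t_1]$ for some $t_1>t_0$.

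Multiply $U_{\lambda}$ by a cut-off in $x$ which is $1$ near $0$, and by a cut-off in $t$ which is $0$ for $t\leq t_0$, is $1$ on $[(t_0+t_1)/2,t_1]$, and vanishes again slightly after $t_1$. Let $\gamma=-\int_{t_0}^{t_1}{\mathsf{Im}}\,\tau\,dt>0$. The cut-off in $x$ causes an error $O(\lambda^{-\infty}e^{\gamma\lambda})$ because $V_j\in\cS$. The cut-off in $t$ does the same in $t\leq t_1$, because ${\mathsf{Im}}\,\tau<0$. Hence
\[
\|(L+B)U_{\lambda}\|_{C^l(t\leq t_1)}\leq C\lambda^{2l-n}e^{\gamma\lambda},\qquad \|U_{\lambda}(t_1)\|_{L^2}\geq c\,\lambda^{-1/2}e^{\gamma\lambda}.
\]
The support of $U_{\lambda}$ is as close to the origin as we wish. For $n=2l+1$ and $\lambda\to\infty$ this contradicts \eqref{eq:apriori}, and with $B=0$ it contradicts \eqref{eq:L2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Assertion (2) follows from Lemmas \ref{lem:energy} and \ref{lem:wp}, and (3) is Lemma \ref{lem:ill}. To prove (1), let ${\mathbb A}$, $\cQ$, $\cZ$ now denote the symbols, and let $\zeta=x\eta+i\xi$ be the symbol of $Z$. Then
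\[
\cQ\cZ=C_1|\zeta|^2+C_2{\bar\zeta}^2+C_3\zeta^2.
\]
The edges with labels $N$, $E$, $E^*$ increase the slope. So, when the components are grouped by slope, this matrix is block triangular with the scalar diagonal blocks $c|\zeta|^2$. As $\det(\tau-{\mathbb A})=\tau^{m_0}\det(\tau^2-\cQ\cZ)$, we get the determinant. Moreover $\chi(\cQ\cZ)=0$ for $\chi(z)=\prod_c(z-c|\zeta|^2)$, where $c$ runs over the different slopes. Therefore
\[
{\mathbb A}\,\chi({\mathbb A}^2)=\begin{bmatrix}0&\chi(\cQ\cZ)\cQ\\ \cZ\chi(\cQ\cZ)&0\end{bmatrix}=0.
\]
For $\zeta\neq0$ the bounded matrix ${\mathbb A}/|\zeta|$ is thus annihilated by a fixed polynomial with simple real roots. It is diagonalizable, and its spectral projections, being fixed polynomials in it, are bounded. For $\zeta=0$ we have ${\mathbb A}=0$. \qed

\begin{remark}
\rm Real coefficients can be obtained by doubling the size. Separating real and imaginary parts in $iL_{\mu}$ gives a system equivalent to $iL_{\mu}\oplus\overline{iL_{\mu}}$. Conjugation reverses the sign of $\eta$, and $\cA^-$ has real spectrum by Proposition \ref{pro:key}. So the eigenvalue used in Lemma \ref{lem:ill} remains simple, and the proofs are unchanged.
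\end{remark}

\section{Third order operators with triple characteristics}
\label{sec:third}

For scalar operators, necessary and sufficient Levi conditions are known in several situations. Among them are constant coefficients \cite{Sv}, constant multiplicities \cite{FS}, \cite{Ch}, and second order operators with two independent variables and analytic coefficients \cite{N:2} or with coefficients polynomial in $t$ \cite{Wa}. For triple characteristics which are not effectively hyperbolic, an ill-posed model with vanishing subprincipal symbol is given in \cite{BN}.

Let the space variables be $x\in\R^{2d}$, $y,\rho\in\R$ and $s=(s_0,\ldots,s_{d+1})\in\R^{d+2}$. Put
\[
H=|D_x|^2+|x|^2D_y^2,\qquad J_j=x_{2j-1}D_{x_{2j}}-x_{2j}D_{x_{2j-1}},\quad 1\leq j\leq d
\]
and consider
\begin{equation}
\label{eq:P3}
P=(D_t^2-H)(D_t-\rho^2D_y)-\sum_{j=1}^d(s_0J_j-s_j)^2D_y+b(s)D_y.
\end{equation}
The principal symbol does not depend on $b$. It has the triple root $\tau=0$ where $x=\xi=0$ and $\rho=0$.

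\begin{theorem}
\label{thm:third}
Let $b$ be real valued and real analytic near $0$, with $b(0)=0$. The Cauchy problem for \eqref{eq:P3} is $C^{\infty}$ well-posed near the origin if and only if
\begin{equation}
\label{eq:Levi}
b(s)\leq\min_{n\in\Z^d}\sum_{j=1}^d(s_0n_j-s_j)^2\quad\text{for all $s$ near $0$}.
\end{equation}
\end{theorem}
\begin{proof}
The operators $H$, $D_y$, $J_j$ commute. On a joint eigenfunction with eigenvalues $h$, $\eta$, $n_j$, the operator $P$ acts as $p(D_t)$, where
\[
p(\tau)=(\tau^2-h)(\tau-\rho^2\eta)-\eta\,q(s,n),\qquad q(s,n)=\sum_{j=1}^d(s_0n_j-s_j)^2-b(s).
\]
Write $X=(x,y,\rho,s)$ and $\Omega_{\delta}=\{t>-\delta,\;t+|X|^2<\delta\}$. For small $\delta$ the level surfaces of $t+|X|^2$ are noncharacteristic in $\Omega_{\delta}$. By Holmgren's theorem, \eqref{eq:CP} has at most one solution there.

Assume \eqref{eq:Levi}. We solve the equation for $|x|<1$ and $y\in\R/2\pi\Z$, with the Dirichlet condition for $H$. There is an orthonormal basis of joint eigenfunctions $\phi$, with $\eta\in\Z$ and $n\in\Z^d$. We have $h=\|D_x\phi\|^2+\eta^2\|x\phi\|^2$. The inequalities of Poincar\'e, Heisenberg and Cauchy--Schwarz give
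\[
h\geq1,\qquad h\geq|\eta|,\qquad h\geq\sum_j\|J_j\phi\|^2=|n|^2,\qquad h\geq|\eta|\sum_j|(J_j\phi,\phi)|\geq|\eta|\,|n|.
\]
Thus $|\eta|(1+|n|^2)\leq2h^{3/2}$. Since $|q|\leq C|s|(1+|n|^2)$, for small $s$ we have
\[
0\leq|\eta|\,q\leq h^{3/2}/4.
\]
If $\eta\geq0$ then $p(\pm\sqrt h)\leq0$ and $p(-\sqrt h/2)\geq3h^{3/2}/8-\eta q>0$. So $p$ has two real roots, hence three. The case $\eta<0$ follows on changing the sign of $\tau$. The roots are $O(h)$.

The forward fundamental solution of $p(D_t)$ is a convolution of three exponentials of modulus one. For $0<t\leq2$ it is bounded, and its $t$-derivatives are bounded by powers of $h$. Differentiating the equation and using Duhamel's formula, we see that the same is true of its derivatives in $(\rho,s)$. For $f\in C_0^{\infty}(\Omega_{\delta})$ the coefficients of $f$ and of its derivatives in $(t,\rho,s)$ remain square summable after multiplication by any power of $h$. Solving term by term we get a solution $u$ which vanishes for $t<t_*$ and satisfies $(H+D_y^2)^k\dif_{t,\rho,s}^{\alpha}u\in L^2$ for all $k,\alpha$. By interior elliptic regularity $u\in C^{\infty}(\Omega_{\delta})$.

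Conversely, assume that the problem is well-posed and \eqref{eq:Levi} fails. Take $\Omega_0$ from Lemma \ref{lem:apriori}, a cut-off $\chi_1(X)$ with small support which is $1$ near $0$, and $\delta$ so small that $\Omega_{\delta}\subset\Omega_0\cap\{\chi_1=1\}$. Choose $t_1>0$, ${\bar s}$ and $n$ with $t_1+|{\bar s}|^2<\delta$ and $q({\bar s},n)<0$. For large $\eta>0$ the function
\[
\phi=e^{i\eta y-\eta|x|^2/2}\prod_{j=1}^d\big(x_{2j-1}+i\,{\rm sgn}(n_j)\,x_{2j}\big)^{|n_j|}
\]
is a joint eigenfunction with $h=c^2\eta$, where $c=(2d+2\sum|n_j|)^{1/2}$. Let ${\bar\rho}=c^{1/2}\eta^{-1/4}$, so that ${\bar\rho}^2\eta=\sqrt h$. Let $(\rho,s)$ be complex and within $2/\eta$ of $({\bar\rho},{\bar s})$. With $\tau=\sqrt h+\eta^{1/4}w$ the equation $p(\tau)=0$ becomes
\[
w\,\big(w+O(\eta^{-1/2})\big)\big(2c+\eta^{-1/4}w\big)=q({\bar s},n)+O(\eta^{-1}).
\]
By the implicit function theorem $p$ has a holomorphic root $\tau(\rho,s)={\bar\tau}+O(\eta^{-1/4})$, where ${\bar\tau}=\tau({\bar\rho},{\bar s})$ and $\gamma=-{\mathsf{Im}}\,{\bar\tau}\simeq\eta^{1/4}$. If $\chi$ is supported in the unit ball and $\chi(0)=1$, then
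\[
v=\chi\big(\eta(\rho-{\bar\rho}),\eta(s-{\bar s})\big)\,e^{i\tau(\rho,s)t}\phi
\]
satisfies $Pv=0$. Let $\chi_0(t)$ be $0$ for $t\leq0$ and $1$ for $t\geq t_1/2$, and put $f=\chi_1P(\chi_0v)$. Then $\|f\|_{C^l}\leq\eta^Ce^{\gamma t_1/2}$. By uniqueness in $\Omega_{\delta}$, the solution with right-hand side $f$ equals $\chi_0v$ there. At $t=t_1$, $x_k=\eta^{-1/2}$, $y=0$, $(\rho,s)=({\bar\rho},{\bar s})$ its modulus is at least $\eta^{-C}e^{\gamma t_1}$. This contradicts \eqref{eq:apriori} as $\eta\to\infty$.
\end{proof}

\begin{cor}
\label{cor:third}
There are $d$ and a polynomial $b(a,s)$ with integer coefficients such that neither the set of $a\in\N$ for which \eqref{eq:P3} is $C^{\infty}$ well-posed near the origin, nor its complement, is recursively enumerable.
\end{cor}
\begin{proof}
Let $W_a$, $a\in\N$, be the standard enumeration of the recursively enumerable subsets of $\N$. The set of $a$ for which $W_a$ is finite is $\Sigma_2$-complete, so neither it nor its complement is recursively enumerable \cite{So}. By \cite{Mat} there is $F$ such that $W_a$ is the set of first coordinates $n_1$ of the integer zeros of $F(a,\cdot)$. Let $l_0\geq1$ be the degree of $F$ in $n$ and put
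\[
{\hat F}=s_0^{l_0}F(a,s_1/s_0,\ldots,s_d/s_0),\qquad b=s_0^{2l_0+2}-{\hat F}^2-(s_1s_{d+1}-s_0)^2.
\]
We show that \eqref{eq:Levi} holds if and only if $W_a$ is finite.

Suppose $q(s,n)<0$ with $s$ small. Then $s_0\neq0$, and $|s_0n_j-s_j|$, $|{\hat F}|$ and $|s_1s_{d+1}-s_0|$ are less than $|s_0|^{l_0+1}$. As ${\hat F}$ is locally Lipschitz, $|F(a,n)|\leq C_a|s_0|<1$, and so $F(a,n)=0$. Also $|n_1s_{d+1}-1|\leq2|s_0|^{l_0}$. Hence $W_a$ contains an element larger than $1/(2|s|)$. Thus $W_a$ is infinite if \eqref{eq:Levi} fails.

Conversely, let $F(a,n)=0$ with $n_1$ arbitrarily large. Take $s_0>0$ very small, $s_j=s_0n_j$ for $1\leq j\leq d$, and $s_{d+1}=1/n_1$. Then $s$ is arbitrarily small and $q(s,n)=-s_0^{2l_0+2}<0$.
\end{proof}

\begin{remark}
\rm Corollary \ref{cor:third} also rules out infinite hierarchies of conditions. For third order operators with polynomial coefficients, any recursively enumerable list of decidable necessary conditions is satisfied by some ill-posed operator, and any such list of sufficient conditions misses some well-posed one. Our arguments do not decide whether the same happens for scalar operators of second order, or for scalar operators with three independent variables.
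\end{remark}

\end{document}
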